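# Normalizer towers of group homomorphisms and a sharp form of Wielandt's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farjoun and Segev proved that the normalizer tower of a homomorphism $\varphi:\Gamma\to G$ of finite groups terminates after finitely many steps if $\ker\varphi$ has trivial centre. We prove this under the weaker hypothesis $Z(\Gamma)\cap\ker\varphi=1$, with an asymptotically sharp bound for the terms of the tower. In the classical case $G=1$, we find that the largest order occurring in the automorphism tower of a centreless group of order at most $n$ is $n^{\log_3 n+O(\log\log n)}$. We also prove that the transfinite normalizer tower of every homomorphism terminates, as Farjoun and Segev expected. Finally, we replace their bound for the last term of the normal closures tower by an exact formula.

## 1. Introduction

Logarithms without a subscript are to base 2. For a finite group $X$, we write $F(X)$ for the Fitting subgroup, $E(X)$ for the product of the components, and $O^p(X)$ for the smallest normal subgroup of $p$-power index. The $p$-part of $|X|$ is $|X|_p$.

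Let $\varphi:\Gamma\to G$ be a homomorphism. Its *injective normalizer* [FS1] is
$$N(\varphi)=\{(\tau,g)\in\operatorname{Aut}(\Gamma)\times G:\ \varphi(\gamma^\tau)=\varphi(\gamma)^g\text{ for all }\gamma\in\Gamma\}.$$
The map $\varphi$ factors as $\Gamma\to N(\varphi)\to G$. The first map sends $\gamma$ to $(c_\gamma,\varphi(\gamma))$, where $c_\gamma$ is conjugation by $\gamma$, and the second is the projection. The first map has normal image, and its kernel is the *relative centre*
$$Z(\varphi)=Z(\Gamma)\cap\ker\varphi .$$

The *normalizer tower* $\varphi_\alpha:\Gamma^\alpha\to G$ is defined by $\varphi_0=\varphi$ and $\Gamma^{\alpha+1}=N(\varphi_\alpha)$, with direct limits at limit ordinals. Put $K_\alpha=\ker\varphi_\alpha$. The tower *terminates* if some map $\Gamma^\alpha\to\Gamma^{\alpha+1}$ is an isomorphism. All later maps are then isomorphisms, and the least such $\alpha$ is the *height*. For $G=1$ this is the automorphism tower of $\Gamma$.

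### Previous results

**Normalizer towers.** Farjoun and Segev [FS1, Theorems 1.11 and 8.3] proved that the height is finite if $\Gamma$ and $G$ are finite and $Z(\ker\varphi)=1$. They gave no explicit bound. Their hypothesis excludes every nontrivial nilpotent kernel, for example that of $S_4\to S_3$. They also stated the expectation that the transfinite tower terminates for every $\varphi$. I know of no later work on this tower.

**Automorphism towers of finite groups.** Wielandt [W] proved that if $A$ is subnormal in a finite group $H$ and $C_H(A)=1$, then $|H|$ is bounded in terms of $|A|$. Hence finite centreless groups have finite automorphism towers. His proof is effective. Later treatments are due to Schenkman [S1, S2] and Pettet [P]. The standard textbook estimate [I, Chapter 9] is $|H|\le(|Z(R)|\,|\operatorname{Aut}R|)!$, where $R$ is the nilpotent residual of $A$. I know of no earlier bound of the form $|A|^{O(\log|A|)}$.

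**Automorphism towers of infinite groups.** Thomas [T] proved that the tower of a centreless group of infinite cardinality $\kappa$ terminates. By a refinement of Felgner and Thomas, the height is less than $(2^\kappa)^+$; see [KS] for a direct proof. Halevi and Kaplan [HK] recently showed that height $\kappa^+$ occurs. Hamkins [H] proved termination for all groups.

### New results

Below, $c$ denotes an absolute constant.

**Theorem A.** *Let $\varphi:\Gamma\to G$ be a homomorphism with $Z(\varphi)=1$ and finite kernel $K$. Put $k=|K|$.*

1. *If $\Gamma$ is finite and $G$ is arbitrary, then $|K_\alpha|\le k^{5\log|\Gamma|}$ for every ordinal $\alpha$. If also $K\neq1$, then*
$$|K_\alpha|\le |F(K)|^{\log_3|\Gamma|}\cdot k^{\,c\log\log k}.$$
2. *If $\Gamma$ and $G$ are finite, the height is at most $\log|G:\varphi(\Gamma)|+5\log k\,\log|\Gamma|$.*
3. *The height is finite whenever $\Gamma$ is virtually polycyclic and $G$ satisfies the maximal condition on subgroups.*

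In particular, the tower of a homomorphism of finite groups has finite height **if and only if** $Z(\varphi_n)=1$ for some $n<\omega$. In the displayed bound, the base 3 cannot be increased and $\log\log k$ cannot be replaced by a function of slower growth (Section 6). The height bound in (2) is not claimed to be optimal.

Theorem A rests on the following relative and quantitative form of Wielandt's theorem.

**Theorem B.** *Let $H$ be a finite group, $A$ a subnormal subgroup, and $L$ a normal subgroup with $C_L(A)=1$. Put $K=A\cap L$ and $k=|K|$.*

1. *$L/F(L)$ embeds in the automorphism group of a group of order at most $k^2$, and $|L|\le k^{5\log|A|}$.*
2. *If $L\ne1$, then $k\ge3$ and $|L|\le |F(K)|^{\log_3|A|}\cdot k^{\,c\log\log k}$.*

Part (1) is elementary. Part (2) uses the classification of finite simple groups, through two cited results. The case $L=H$ determines the asymptotics in Wielandt's theorem.

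**Corollary C.** *If $A\neq1$ is subnormal in a finite group $H$ and $C_H(A)=1$, then*
$$|H|\le|A|^{\log_3|A|+c\log\log|A|}.$$
*The largest order of a term in the automorphism tower of a centreless group of order at most $n$ is $n^{\log_3n+O(\log\log n)}$.*

The next theorem confirms the expectation of Farjoun and Segev. Its proof adapts the arguments of [H] and [KS].

**Theorem D.** *The normalizer tower of every homomorphism $\varphi:\Gamma\to G$ terminates. If $Z(\varphi)=1$ and $\kappa=\max(|\Gamma|,\aleph_0)$, then $|K_\alpha|\le2^\kappa$ for all $\alpha$, and the height is less than $(2^\kappa\cdot|G|)^+$.*

The other stability theorem of [FS1] concerns the dual *normal closures tower*, recalled in Section 7. Suppose that $\Gamma$ and $G$ are finite and that $\varphi(\Gamma)$ normally generates $G$. By [FS1, Theorem 4.1], that tower has a last term $M$, and for $G\neq1$,
$$|M|\le|\Gamma|\cdot|G|^{(\log_q|G|+1)/2},$$
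where $q$ is the least prime dividing $|G|$. In [FS2] the factor $|\Gamma|$ is improved to the order of a quotient of $\Gamma$. That paper also shows that the inverse limit of the tower for any map of finite groups is obtained by replacing $G$ with the subnormal closure of $\varphi(\Gamma)$. So the following formula gives the order of that limit for every map of finite groups.

**Theorem E.** *Under these hypotheses, for every prime $p$,*
$$|M|_p=|\Gamma:O^p(\Gamma)|\cdot|O^p(G)|_p\cdot\bigl|\operatorname{coker}\bigl(H_2(O^p(\Gamma);\mathbb Z)\to H_2(O^p(G);\mathbb Z)\bigr)\bigr|_p .$$

## 2. Standard facts

We use Clifford's theorem, the Schur–Zassenhaus theorem, and the following facts about a finite group $H$ and a subnormal subgroup $A$. See [I] and [KSt].

* **(F1)** If $P$ is a normal $p$-subgroup of $H$, then $O^p(AP)=O^p(A)$.
* **(F2)** Each component of $H$ lies in $A$ or centralizes $A$.
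* **(F3)** $F(H)$ centralizes every chief factor of $H$. If $E(H)=1$, then $C_H(F(H))\le F(H)$.
* **(F4)** A group of automorphisms of a finite $p$-group that acts trivially on the factors of a normal series is a $p$-group.

In Sections 3 and 4, the symbols $H,A,L,K,k$ are as in Theorem B, and $F=F(L)$.

## 3. Heavy chief factors

By a *chief factor in $L$* we mean a chief factor $M/N$ of $H$ with $M\le L$. Call such a factor $W$ **heavy** if
$$|[W,A]|^2\ge|W|.$$
This depends only on the $H$-isomorphism type of $W$.

Fix a chief series of $H$ through $L$, and let $W_1,\dots,W_s$ be its heavy factors in $L$. By the Jordan–Hölder theorem, every heavy chief factor in $L$ is $H$-isomorphic to some $W_i$. We show that these factors are small in total and that $L/F$ acts faithfully on their product.

**Lemma 3.1.** *Every chief factor $W$ in $L$ satisfies $W=C_W(A)\times[W,A]$. If $W$ is nonabelian, both direct factors are products of simple factors of $W$. Moreover, $\prod_i|W_i|\le k^2$.*

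*Proof.* Write $W=M/N$. If $W$ is abelian, Clifford's theorem, applied along a subnormal chain, shows that $W$ is a semisimple $A$-module. This gives the decomposition, and also $[W,A,A]=[W,A]$.

If $W$ is nonabelian, apply (F2) in $H/N$. We get $W=W'\times W''$, where $W'$ is the product of the simple factors lying in $AN/N$ and $W''$ is the product of those centralizing it. Both are $A$-invariant, and $W'$ is perfect and centreless. Hence $C_W(A)=W''$ and $[W,A]=W'=[W,A,A]$.

Since $A$ is subnormal, every sufficiently long commutator subgroup $[H,A,\dots,A]$ lies in $A$. So in both cases $[W,A]\le(A\cap M)N/N$, and therefore
$$|[W,A]|\le|A\cap M:A\cap N|.$$
Along the chief series in $L$, the product of the right-hand sides is $|A\cap L|=k$. The last assertion follows. ∎

The next lemma is a measuring argument in the style of Chermak and Delgado [CD].

**Lemma 3.2.** *Let $V,U$ be simple $\mathbb F_pH$-modules, and let $b:V\times U\to Z$ be a nonzero biadditive $H$-equivariant map to an $H$-module $Z$. If subspaces $V_0\le V$ and $U_0\le U$ satisfy $b(V_0,U_0)=0$, then*
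$$\frac{\dim V_0}{\dim V}+\frac{\dim U_0}{\dim U}\le1 .$$

*Proof.* Call such a pair *orthogonal*, and call the left side its *weight*. Let $\mu$ be the largest weight of an orthogonal pair. Among pairs of weight $\mu$, choose $(V_0,U_0)$ with $\dim V_0$ maximal. For $h\in H$, the pairs
$$(V_0+V_0^h,\ U_0\cap U_0^h)\quad\text{and}\quad(V_0\cap V_0^h,\ U_0+U_0^h)$$
are orthogonal, and their weights sum to $2\mu$. So both have weight $\mu$, and maximality gives $V_0^h=V_0$. Thus $V_0=0$ or $V_0=V$.

If $V_0=0$, then $\mu\le1$. If $V_0=V$, then $U_0$ lies in the proper submodule $\{u:b(V,u)=0\}$, which is zero, so $\mu=1$. ∎

**Proposition 3.3.** $F=L\cap\bigcap_{i=1}^sC_H(W_i)$.

*Proof.* Let $C$ be the right side. It is normal in $H$ and contains $F$ by (F3). Suppose that $C$ is not nilpotent. Choose $Y\le C$ minimal among the non-nilpotent normal subgroups of $H$. Every proper $H$-invariant subgroup of $Y$ lies in $F(Y)$, so $\bar Y=Y/F(Y)$ is a chief factor of $H$. Since $Y\le C$,

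$$\text{no chief factor in $L$ on which $Y$ acts nontrivially is heavy.}\tag{$*$}$$

**Step 1: there is a prime $p$ with $O^p(Y)=Y$ and $[O_p(Y),Y]\ne1$.**

Suppose that $E(Y)\ne1$. Then $Y=E(Y)$ by minimality, and $Y\le A$ by (F2), because $C_L(A)=1$. So $\bar Y$ is nonabelian and heavy, contrary to $(*)$. Hence $E(Y)=1$.

If $\bar Y$ is nonabelian, minimality gives $O^p(Y)=Y$ for every $p$. By (F3), $F(Y)$ is not central in $Y$, so some $p$ has the required properties.

If $\bar Y$ is a $q$-group, minimality gives $O^p(Y)=Y$ for every $p\ne q$. If $O_p(Y)$ were central for all these $p$, then $Y/Z(Y)$ would be a $q$-group and $Y$ would be nilpotent. This proves Step 1.

**Step 2: a chief factor with many fixed points.**

Put $Q=O_p(Y)$. Choose $W\le Q$ minimal among the normal subgroups of $H$ not centralized by $Y$. Put $Z=C_W(Y)$ and $V=W/Z$. Every proper $H$-invariant subgroup of $W$ lies in $Z$, so $V$ is a chief factor.

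If $Y$ centralized $V$, then $Y/C_Y(W)$ would be a nontrivial $p$-group by (F4), contrary to $O^p(Y)=Y$. Therefore
$$[V,Y]=V,\qquad C_V(Y)=0,\qquad [W,Y]=W.$$
By $(*)$ and Lemma 3.1,
$$\dim C_V(A)>\tfrac12\dim V.\tag{1}$$

**Step 3: $Q$ centralizes $W$.**

Suppose not, and choose a chief factor $U=M/C_Q(W)$ of $H$ with $M\le Q$. By (F3), $[W,Q]\le Z$, and $Z\le Z(Y)$. So commutation induces a nonzero biadditive $H$-equivariant map
$$b:V\times U\to Z.$$

If $Y$ centralized $U$, then $b(v^y,u)=b(v,u)^y=b(v,u)$ for all $v\in V$, $u\in U$ and $y\in Y$. Since $[V,Y]=V$, this would force $b=0$. So $U$ is not heavy, by $(*)$, and $\dim C_U(A)>\frac12\dim U$.

But the values of $b$ on $C_V(A)\times C_U(A)$ lie in $C_Z(A)$, which is trivial. Together with (1), this contradicts Lemma 3.2.

Thus $W$ is abelian and is centralized by $F(Y)$. We regard it as an $H/F(Y)$-module and write it additively.

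**Step 4: $\bar Y$ is nonabelian.**

Otherwise $\bar Y$ is a $p'$-group, and coprime action gives $W=[W,Y]\oplus Z$. Hence $Z=0$. Then $C_V(A)=C_W(A)=0$, contrary to (1).

**Step 5: the final contradiction.**

Write $\bar Y=S_1\times\dots\times S_t$ with the $S_i$ simple. Let $I$ be the set of $i$ for which $S_i$ centralizes the image of $A$ in $H/F(Y)$. By $(*)$, $\bar Y$ is not heavy, so $|I|>t/2$ by Lemma 3.1. Put $S_I=\prod_{i\in I}S_i$.

Let $w\in W$ map into $C_V(A)$. For $a\in A$ and $y\in S_I$ we have $w(a-1)\in Z$, and so
$$w(y-1)(a-1)=w(a-1)(y-1)=0 .$$
Thus $w(y-1)\in C_W(A)=0$. This shows that
$$C_V(A)\le C_V(S_I).\tag{2}$$

By Clifford's theorem, $V$ is a semisimple $\bar Y$-module. For $J\subseteq\{1,\dots,t\}$, let $V_J$ be the sum of the simple submodules on which exactly the $S_j$ with $j\in J$ act nontrivially. Then
$$V=\bigoplus_{J\neq\emptyset}V_J,\qquad C_V(S_I)=\bigoplus_{J\cap I=\emptyset}V_J .$$
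Since $H$ permutes the $S_i$ transitively, the number $\sum_{J\ni i}\dim V_J/|J|$ is independent of $i$. Summing over $i$ shows that it equals $(\dim V)/t$. Hence
$$\operatorname{codim}C_V(S_I)=\sum_{J\cap I\ne\emptyset}\dim V_J\ \ge\ \sum_{J\ne\emptyset}\frac{|J\cap I|}{|J|}\dim V_J=\frac{|I|}{t}\dim V>\tfrac12\dim V .$$
This contradicts (1) and (2). So $C$ is nilpotent, and $C=F$. ∎

## 4. Proof of Theorem B

Let $e(A)$ be the least integer $e\geq0$ such that, for every prime $p$, the group $O^p(A)$ is generated by $e$ subgroups, each of which is cyclic or a $p'$-group. Clearly $e(A)\le\log|A|$. Also $e(A)\le r$ if every subgroup of $A$ can be generated by $r$ elements.

**Lemma 4.1.** $e(A)\le1+\log_3|A|$.

*Proof.* Put $B=O^p(A)$. Let $T$ be a Sylow 2-subgroup of $B$ if $p$ is odd, and let $T=1$ if $p=2$. Then $T$ is a $p'$-group, and $B$ is generated by $T$ together with elements of odd order.

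A subgroup of index 2 contains all elements of odd order. So adjoining to a subgroup an element of odd order outside it multiplies the order by at least 3. Hence at most $\log_3|B|$ such elements are needed. ∎

**Proposition 4.2.** *Define $D$ by $D/F=C_{L/F}(A)$. Then $|D|\le|F(K)|^{e(A)}$.*

*Proof.* Fix a prime $p$ and put $B=O^p(A)$. Use bars for images in $H/O_{p'}(F)$, so that $\bar F$ is a normal $p$-subgroup. The group $D$ normalizes $AF$. By (F1), $\bar D$ therefore normalizes $O^p(\bar A\bar F)=\bar B$. It follows that
$$[\bar B,\bar D]\le R:=\bar B\cap\bar F=\overline{B\cap F}.$$
Here $R$ is a normal $p$-subgroup of $\bar B$. Since $B\cap F\le K\cap F\le F(K)$, we have $|R|\le|F(K)|_p$.

Let $T\le\bar B$ be cyclic or a $p'$-group. We claim that conjugation by the elements $x\in\bar D$ induces at most $|R|$ different maps $T\to\bar B$.

* If $T=\langle t\rangle$, this holds because $t^x\in tR$.
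* If $T$ is a $p'$-group, then $T^x$ is a complement to $R$ in $TR$. By Schur–Zassenhaus, $T^x=T^r$ for some $r\in R$. For each $t\in T$, both $t^x$ and $t^r$ lie in the one-element set $T^r\cap tR$. So $x$ and $r$ induce the same map on $T$.

Let $D_p$ be the kernel of the action of $D$ on $\bar B$. It is $A$-invariant, and the claim gives $|D:D_p|\le|F(K)|_p^{\,e(A)}$. It remains to show that $D_0=\bigcap_pD_p$ is trivial.

Put $P=O_p(F)$. Then $[D_p\cap P,B]\le P\cap O_{p'}(F)=1$, so $D_p\cap P\le C_P(B)$. The $p$-group $A/B$ acts on the $p$-group $C_P(B)$ with no nontrivial fixed points. Hence $C_P(B)=1$.

As this holds for every $p$, we get $D_0\cap F=1$. Then $[D_0,A]\le D_0\cap F=1$, so $D_0\le C_L(A)=1$. ∎

**Proof of Theorem B(1).** Put $X=L/F$. By Proposition 3.3, $X$ acts faithfully on $W_1\times\dots\times W_s$, which has order at most $k^2$ by Lemma 3.1. A group of order $m$ has at most $m^{\log m}$ automorphisms, so $|X|\le k^{4\log k}$. Since $F\le D$, Proposition 4.2 gives
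$$|L|\le|F(K)|^{e(A)}\,k^{4\log k}\le k^{5\log|A|}.\tag{3}$$
∎

For part (2) we use two consequences of the classification.

* Every finite simple group is generated by two elements [AG]. In particular, $|\operatorname{Out}S|\le|S|$ for nonabelian simple $S$.
* (Collins [C, Theorem A].) Let $n\ge71$, and let $Y$ be a finite subgroup of $GL_n(\overline{\mathbb F}_p)$ with $O_p(Y)=1$. Then $Y$ has an abelian normal subgroup $T$ with $|Y:TE(Y)|\le(n+2)!$.

**Lemma 4.3.** *If $k\ge3$, then $X=L/F$ satisfies $|X:E(X)|\le k^4(148\log k)^{148\log k}$.*

*Proof.* Put $X_i=L/C_L(W_i)$, $E_i=E(X_i)$ and $d_i=\lfloor\log|W_i|\rfloor\ge1$. We first show that
$$|X_i:E_i|\cdot|Z(E_i)|\le|W_i|^2\,(d_i+73)!\,.\tag{4}$$

Suppose that $W_i\cong S^t$ with $S$ nonabelian simple. Then $\operatorname{Inn}W_i\le X_i\le\operatorname{Aut}W_i$. So $E_i=\operatorname{Inn}W_i$ is centreless, and its index is at most $|\operatorname{Out}S|^t\,t!\le|W_i|\,d_i!$.

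Suppose that $W_i$ is a $p$-group. It is a faithful semisimple $X_i$-module, so $O_p(X_i)=1$. An abelian normal subgroup of $X_i$ is therefore a $p'$-group, and it spans a product of fields in $\operatorname{End}(W_i)$. This product acts faithfully on $W_i$, so it has at most $|W_i|$ elements. Thus abelian normal subgroups of $X_i$ have order at most $|W_i|$. Embedding $X_i$ in $GL_{d_i+71}(\overline{\mathbb F}_p)$ and applying Collins's theorem gives (4).

By Proposition 3.3, $X$ is a subdirect product of the $X_i$. Put
$$N=X\cap\prod_iE_i,\qquad Z=X\cap\prod_iZ(E_i)\le Z(N).$$
Since $N\trianglelefteq X$, the image of $N$ in $E_i/Z(E_i)$ is a normal subgroup, hence a direct product of nonabelian simple groups. So $N/Z$ is a subdirect product of nonabelian simple groups, and therefore a direct product of such groups. It follows that $N=ZE(N)\le ZE(X)$. By (4),
$$|X:E(X)|\le|X:N|\,|Z|\le\prod_i|W_i|^2(d_i+73)!\,.$$
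Now use $\prod_i|W_i|\le k^2$, $\sum_id_i\le2\log k$, and $(d+73)!\le(74d)^{74d}$ for $d\ge1$. ∎

**Proof of Theorem B(2).** If $k=1$, then $L=1$ by (3). The case $k=2$ is impossible, since $K$ would be central in $A$. So $k\ge3$.

By (F2) in $H/F$, each component of $X$ lies either in $C_X(A)$ or in $(AF\cap L)/F=KF/F$. Hence
$$|L:D|=|X:C_X(A)|\le k\,|X:E(X)|.$$
Combining this with Lemma 4.1, Proposition 4.2 and Lemma 4.3 gives
$$|L|\le|F(K)|^{\log_3|A|}\cdot k^{\,6+148\log(148\log k)} .$$
Since $\log\log k\ge\log\log3>0$, the last exponent is at most $c\log\log k$ for an absolute constant $c$. ∎

## 5. Normalizer towers

The first lemma is the relative form of Wielandt's centralizer lemma.

**Lemma 5.1.** *Suppose that $Z(\varphi)=1$. Then all maps $\Gamma^\beta\to\Gamma^\alpha$ with $\beta\le\alpha$ are injective. Regarding them as inclusions, we have $C_{K_\alpha}(\Gamma)=1$ for all $\alpha$.*

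*Proof.* We use induction on $\alpha$. The case $\alpha=0$ is the hypothesis, and limit steps are immediate.

Assume the statement up to $\alpha$. Then $Z(\varphi_\alpha)\le C_{K_\alpha}(\Gamma)=1$, so $\Gamma^\alpha$ embeds as a normal subgroup of $\Gamma^{\alpha+1}$. An element $(\tau,1)\in K_{\alpha+1}$ acts on $\Gamma^\alpha$ by conjugation as $\tau$. Hence $C_{K_{\alpha+1}}(\Gamma^\alpha)=1$.

Let $x\in C_{K_{\alpha+1}}(\Gamma)$. We show by induction on $\beta\le\alpha$ that $x$ centralizes $\Gamma^\beta$. Only successor steps need proof. Suppose that $x$ centralizes $\Gamma^\beta$ with $\beta<\alpha$, and let $y\in\Gamma^{\beta+1}$. Since $y$ normalizes $\Gamma^\beta$, the element $[x,y]=x^{-1}x^y$ centralizes $\Gamma^\beta$. It also lies in $\Gamma^\alpha\cap K_{\alpha+1}=K_\alpha$. So $[x,y]\in C_{K_\alpha}(\Gamma)=1$.

Thus $x$ centralizes $\Gamma^\alpha$, and $x=1$. ∎

**Proof of Theorem A.** In all three parts, $\Gamma$ is virtually polycyclic. So it is residually finite, and there is an integer $r$ such that all its subgroups can be generated by $r$ elements.

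Suppose first that $L=K_\alpha$ is finite. The subgroups $\Gamma^\beta\cap\Gamma L$, for $\beta\le\alpha$, form a continuous ascending chain from $\Gamma$ to $\Gamma L$, each normal in its successor. Since $|\Gamma L:\Gamma|$ is finite, $\Gamma$ is subnormal in $\Gamma L$.

Choose a normal subgroup $T$ of finite index in $\Gamma$ that centralizes $L$ and meets $K$ trivially. Take $T=1$ if $\Gamma$ is finite. Then $T\trianglelefteq\Gamma L$ and $T\cap L=1$. Put $H=\Gamma L/T$ and $A=\Gamma/T$, and identify $L$ with its image in $H$. We have $A\cap L\cong K$, and $C_L(A)=1$ by Lemma 5.1. So Theorem B applies. In particular, (3) gives
$$|K_\alpha|\le k^{\,r+4\log k}.\tag{5}$$

We now show by induction that every $K_\alpha$ is finite. Limit steps follow from the uniform bound (5). For successor steps, let $a_1,\dots,a_r$ generate $\Gamma$. By Lemma 5.1, an element $x\in K_{\alpha+1}$ is determined by the conjugates $a_j^x\in a_jK_\alpha$. So $|K_{\alpha+1}|\le|K_\alpha|^r$.

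Thus Theorem B applies for every $\alpha$, which proves (1).

For (2), note that
$$|\Gamma^n:\Gamma|\le|K_n|\cdot|G:\varphi(\Gamma)|,$$
and that the order of $\Gamma^n$ at least doubles at each step before termination.

For (3), the chain $(K_n)_{n<\omega}$ stabilizes by (5), and the chain of images $\varphi_n(\Gamma^n)$ stabilizes by the maximal condition. Once both are constant, $\Gamma^n=\Gamma^{n+1}$. ∎

**Proof of Theorem D.** Suppose first that $Z(\varphi)=1$, and put $K=K_0$. Following the idea of Kaplan and Shelah [KS], we determine each element by the equations it satisfies over $\Gamma$.

For $x\in K_\alpha$, define a function $t_x$ on the finite sequences of elements of $\Gamma$ by
$$t_x(a_1,\dots,a_n)=\begin{cases}[x,a_1,\dots,a_n]&\text{if this element lies in }K,\\ *&\text{otherwise.}\end{cases}$$
For $n=0$ the commutator means $x$.

We show by induction on $\alpha$ that $x\mapsto t_x$ is injective on $K_\alpha$. For $\alpha=0$, use the empty sequence. Limit steps are immediate. Let $x,y\in K_{\alpha+1}$ satisfy $t_x=t_y$. For each $a\in\Gamma$, the elements $[x,a]$ and $[y,a]$ lie in $K_\alpha$ and have the same function, so they are equal by induction. Thus $a^x=a^y$ for all $a\in\Gamma$, and Lemma 5.1 gives $x=y$.

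There are at most $2^\kappa$ such functions. Hence $|K_\alpha|\le2^\kappa$ and $|\Gamma^\alpha|\le\mu:=2^\kappa\cdot|G|$ for every $\alpha$. If the tower increased strictly at every $\alpha<\mu^+$, then $|\Gamma^{\mu^+}|\ge\mu^+$, a contradiction. So the height is less than $\mu^+$.

Now let $\varphi$ be arbitrary. We use Hamkins's reduction [H]. For fixed $\alpha$, the kernels of the maps $\Gamma^\alpha\to\Gamma^\beta$ increase with $\beta$. They are subsets of the set $\Gamma^\alpha$, so they are constant for $\beta\ge g(\alpha)$, for some ordinal $g(\alpha)>\alpha$. Put $\alpha_0=0$, $\alpha_{n+1}=g(\alpha_n)$ and $\lambda=\sup_n\alpha_n$.

An element $x\in Z(\varphi_\lambda)$ is the image of some $y\in\Gamma^{\alpha_n}$. Since $y$ maps to $1$ in $\Gamma^{\lambda+1}$, it already maps to $1$ in $\Gamma^{\alpha_{n+1}}$. So $x=1$, and $Z(\varphi_\lambda)=1$. By the first part, the tower of $\varphi_\lambda$ terminates. It is the tail of the tower of $\varphi$. ∎

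## 6. Sharpness

**Example 6.1 (the base 3).** Let $m\ge1$ and $s\ge0$, and consider the projection
$$\varphi:\ \Gamma=\mathbb F_3^{m+s}\rtimes\{\pm1\}\longrightarrow G=\mathbb F_3^{s}\rtimes\{\pm1\}.$$
Here $Z(\Gamma)=1$ and $K=F(K)=\mathbb F_3^m$. The affine group $AGL_{m+s}(3)$ acts faithfully on $\Gamma$ by conjugation. An affine map induces the identity on $G$ if its translation part lies in $K$ and its linear part is the identity modulo $K$. Hence
$$|K_1|\ge3^{m}\,3^{ms}\,|GL_m(3)|>\tfrac12\,k^{m+s+1}>\tfrac12\,|F(K)|^{\log_3|\Gamma|}.$$
So the base 3 in Theorems A and B cannot be increased.

**Proof of Corollary C.** The first assertion is Theorem B(2) with $L=H$. The upper bound in the second is Theorem A(1) with $G=1$.

For the lower bound, let $n\ge6$ and take $m$ maximal with $2\cdot3^m\le n$. The centreless group $\mathbb F_3^m\rtimes\{\pm1\}$ has at least $|AGL_m(3)|>3^{m^2}$ automorphisms. Since $m>\log_3n-\log_36\geq0$, we have $3^{m^2}\ge n^{\log_3n-4}$. ∎

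**Example 6.2 (the $\log\log$ term).** Take $\Gamma=A_5^{\,t}$ and $G=1$. Then $F(K)=1$, $k=60^t$ and $|K_1|\ge t!$. For large $t$ this is at least $k^{c'\log\log k}$, with $c'>0$ an absolute constant.

**Example 6.3 (nontrivial relative centre).** Let $\varphi:C_2\times C_2\to C_2$ be a projection. Exactly two automorphisms preserve $\varphi$, so $N(\varphi)\to C_2$ is again such a projection. Every map $\Gamma^n\to\Gamma^{n+1}$ with $n<\omega$ therefore has kernel of order 2, and the height is infinite. So the hypothesis $Z(\varphi)=1$ cannot be dropped from Theorem A(2).

**Example 6.4 (a finite kernel is not enough).** Let $G$ be free of rank 2, acting on $V=\mathbb F_2^2$ through a surjection onto $GL_2(2)$. Let $\varphi:V\rtimes G\to G$ be the projection, so that $Z(\varphi)=1$. Then $\Gamma^n=K_n\rtimes G$ for all $n$. We claim that $K_n$ is elementary abelian of order $4^{2^n}$.

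Assume this for $n$. The module $K_n/V$ has only trivial composition factors, because $[K_{j+1},\Gamma]\le K_j$ for all $j$. Also $C_{K_n}(G)=0$ by Lemma 5.1. A $G$-automorphism of $K_n$ preserves $V$ and is the identity on it, since $\operatorname{End}_G(V)=\mathbb F_2$. It thus differs from the identity by a $G$-map $K_n/V\to K_n$. Such a map is zero, since a nonzero image would contain a nonzero fixed vector.

So $K_{n+1}$, the group of automorphisms of $K_n\rtimes G$ over $G$, is the cocycle group $Z^1(G,K_n)\cong K_n\times K_n$. This proves the claim. Hence Theorem A(1) has no analogue for arbitrary finitely generated $\Gamma$.

## 7. The normal closures tower

The *free normal closure* of $\varphi$ is the initial factorization $\Gamma\to\Gamma^\varphi\to G$ in which the second map is a crossed module. The *normal closures tower* is defined by taking $M_1=G$ and letting $M_{i+1}$ be the free normal closure of $\Gamma\to M_i$.

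For a homomorphism $\Gamma\to M$, write $H_*(M,\Gamma)$ for the homology of the pair $(BM,B\Gamma)$, formed with the mapping cylinder. Coefficients are integral unless shown.

Assume that $\Gamma$ and $G$ are finite and that $\varphi(\Gamma)$ normally generates $G$. We use the following results of [FS1, Corollary 3.9, Lemma 4.2, Theorems 1.4 and 4.1].

* Each $M_i$ is finite and is normally generated by the image of $\Gamma$.
* $M_{i+1}\to M_i$ is a central extension with kernel $H_2(M_i,\Gamma)$.
* These maps are isomorphisms for large $i$.

**Proof of Theorem E.** Let $\psi:\Gamma\to M$ be the map to the last term. By the results above, the kernel of the surjection $M\to G$ lies in the hypercentre of $M$, and $H_2(M,\Gamma)=0$. Normal generation gives $H_1(M,\Gamma)=0$. So $H_i(M,\Gamma;\mathbb F_p)=0$ for $i\le2$.

Put $R=O^p(M)$, $Q=M/R$ and $\Delta=\psi^{-1}(R)$. No proper subgroup of a finite $p$-group normally generates it, so $\Gamma$ maps onto $Q$. All composition factors of the $M$-module $\mathbb F_p[Q]$ are trivial. Shapiro's lemma and the long exact coefficient sequences therefore give
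$$H_i(R,\Delta;\mathbb F_p)\cong H_i(M,\Gamma;\mathbb F_p[Q])=0\qquad(i\le2).$$

This has two consequences. First, $H_1(\Delta;\mathbb F_p)\cong H_1(R;\mathbb F_p)=0$. Since $\Gamma/\Delta\cong Q$ is a $p$-group, it follows that
$$\Delta=O^p(\Gamma),\qquad |Q|=|\Gamma:O^p(\Gamma)|.$$
Second, by universal coefficients, the finite group $H_2(R,\Delta)$ has order prime to $p$. So $H_2(\Delta)\to H_2(R)$ is surjective on $p$-parts.

Let $N$ be the kernel of the surjection $R\to O^p(G)$. It lies in the hypercentre of $M$, so it is nilpotent. By (F4), its Sylow $p$-subgroup $N_p$ is centralized by $R=O^p(M)$. Hence the $p$-part of $N/[N,R]$ is isomorphic to $N_p$.

Now take $p$-parts in the exact sequence
$$H_2(R)\to H_2(O^p(G))\to N/[N,R]\to H_1(R).$$
The last group has order prime to $p$. By the two consequences above, $N_p$ is isomorphic to the $p$-part of the cokernel of $H_2(O^p(\Gamma))\to H_2(O^p(G))$. Since $|M|_p=|Q|\cdot|O^p(G)|_p\cdot|N_p|$, the formula follows. ∎

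For the inclusion $C_3\to A_5$, Theorem E gives $|M|=360$, while the bound of [FS1] exceeds $4\cdot10^6$.
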